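\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}

\title{Instance-optimal and kernel-robust step-size control for a subdiffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the classical rule for choosing time steps, which marches forward once and keeps every local error close to a tolerance, for a diffusion equation with a Caputo derivative or any other unbounded completely monotone memory kernel. For discontinuous Galerkin time stepping of any degree, we prove that this rule is instance optimal. It takes at most a constant times as many steps as there are pieces in the shortest piecewise polynomial, with free breakpoints, that approximates the exact solution to a comparable tolerance in the $L^\infty(L^2)$-norm. The solution need only be continuous in time, and the constants depend only on the degree. The error is bounded by the tolerance times a computable mesh factor, which is at most logarithmic in the smallest step and cannot be improved. A computable residual indicator has the same property with respect to a weighted $C^2$-norm. The proof rests on an energy inequality for the memory variables that holds on arbitrary meshes.
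\end{abstract}

\section{Introduction}
This paper concerns the choice of time steps for the diffusion equation with memory
\begin{equation}\label{eq:model}
\partial_t\bigl(k*(u-u_0)\bigr)+\mathcal{A}u=f\quad\text{in $\Omega\times(0,T]$,}
\end{equation}
where $u=0$ on $\partial\Omega$ and $u(0)=u_0$. The domain $\Omega\subset\mathbb{R}^d$ is bounded, $\mathcal{A}w=-\nabla\cdot(\kappa\nabla w)$ with $\kappa$ bounded between two positive constants, and $(k*v)(t)=\int_0^tk(t-s)v(s)\,ds$. We assume that
\begin{equation}\label{eq:kernel}
\text{$k$ is completely monotone,}\qquad k\in L^1(0,1),\qquad k(0+)=\infty.
\end{equation}
The main example is $k(t)=\omega_{1-\alpha}(t)=t^{-\alpha}/\Gamma(1-\alpha)$ with $0<\alpha<1$, for which the first term in \eqref{eq:model} is the Caputo derivative $\partial_t^\alpha u$. Multi-term, distributed-order and tempered derivatives are also covered.

Solutions of \eqref{eq:model} are typically singular at $t=0$. The usual remedy is a mesh graded according to the strength of the singularity \cite{JinZhou,Mustapha2015,MAF,SOG}. In this way Mustapha, McLean and Dick \cite{MMD} obtained second-order convergence in $L^2(L^2)$ for a scheme of Crank--Nicolson type, with a constant that stays bounded as $\alpha\to1$. Such results presuppose that the singularity is known. Adaptive methods avoid this assumption. Following the parabolic theory of Eriksson and Johnson \cite{EJ}, a posteriori bounds for subdiffusion were derived in \cite{BM,FK23,FK26,Kopteva}, and the marching algorithms of Kopteva and Franz \cite{FK23,FK26,Kopteva} guarantee a pointwise-in-time tolerance and show optimal rates in computations. Proofs of optimality are recent and use repeated sweeps over $(0,T)$ with bulk marking. Without memory, rate optimality is proved in \cite{FHN,FN} and instance optimality, in the sense of \cite{DKS}, in \cite{FGN}. The closest result with memory is that of Faustmann, Feischl and Niederkofler \cite{FFN}. They treat nonlinear Caputo equations in $\mathbb{R}^d$ and prove that their estimator decays at the best algebraic rate over locally quasi-uniform bisection meshes, with constants depending on $\alpha$ and on the Lipschitz constant.

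In this work we show that a single forward sweep competes with the best possible mesh for each individual solution of \eqref{eq:model}. Let $U$ be the discontinuous Galerkin (DG) solution of degree $p$ on a mesh of $N$ steps whose local errors are roughly equal. Then
\begin{equation}\label{eq:intro}
\|u-U\|_{L^\infty(L^2)}\le CL_*\inf_V\|u-V\|_{L^\infty(L^2)},
\end{equation}
where $V$ runs over \emph{all} piecewise polynomials of degree $p$ with at most $cN$ pieces. The constants $c$ and $C$ do not depend on the kernel, the elliptic operator, the final time or the data, so they are uniform for $0<\alpha<1$. There is no condition on step sizes or step ratios. The factor $L_*$ is computed from the mesh. It is at most $2+\log(T/\tau_{\min})$, and at most $3$ if $p\ge1$ and the steps do not decrease. We also give a computable indicator for which \eqref{eq:intro} holds with a weighted $C^2$-norm on the right. Under the usual regularity assumption it yields the order $p+1$ without any knowledge of the singularity. These results count accepted steps; we do not estimate the number of trial steps or the cost of evaluating the history.

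The difficulty is that past errors are as large as the tolerance and enter every later local error through the memory. A controller might therefore spend most of its steps resolving its own errors, and lowering the tolerance would not help. We exclude this with a scale-invariant energy for the memory variables (Lemma~\ref{lem:energy}). Several ingredients of that lemma are classical: the state-space form of a completely monotone kernel \cite{Staffans}, the test function $(t-t_{n-1})U'$ of parabolic DG theory \cite{Thomee}, the variational inequality for gradient flows \cite{AGS}, and interpolation by $K$-functionals \cite{BL}. The argument needs test functions of the same degree as the trial functions, which is why we use DG rather than the continuous scheme of \cite{MMD}.

The paper is arranged as follows. Section~\ref{sec:scheme} defines the scheme and the indicators and states the main result, Theorem~\ref{thm:main}. Section~\ref{sec:single} estimates the error made in one step and its later influence, and Section~\ref{sec:memory} bounds the combined influence of all steps. Section~\ref{sec:control} draws the consequences for step-size control and for finite elements in space. An example in Section~\ref{sec:example} shows that $L_*$ is needed, and an appendix supplies a matrix estimate.

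\section{Time-stepping scheme}\label{sec:scheme}
Let $\cH$ be a real Hilbert space with norm $\|\cdot\|$, and let $A$ be a positive-definite self-adjoint operator in $\cH$ with compact inverse. For \eqref{eq:model} we take $\cH=L^2(\Omega)$ and $A=\mathcal{A}$. Expansion in eigenvectors turns each identity below into scalar identities in which $A$ is a number $\lambda>0$; we call these \emph{modes}. We write $J=(0,T)$ and $\|v\|_Q=\sup_{t\in Q}\|v(t)\|$, and denote by $\PP_p$ the polynomials in $t$ of degree at most $p\ge0$. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $p$.

Put $K=1*k$ and $m=k+A$. Every kernel satisfying \eqref{eq:kernel} has a locally integrable, completely monotone convolution inverse \cite[Chapter~5, Theorem~5.4]{GLS}. Thus there are such functions $E_0$ and, in each mode, $E$ with
\[
k*E_0=1,\qquad m*E=1,\qquad E(t)=\int_0^\infty e^{-st}\,d\mu(s).
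\]
The measure $\mu\ge0$ depends on $\lambda$, and has no atom at $0$ because $\int_0^\infty E\le1/\lambda$. The Laplace transforms satisfy
\begin{equation}\label{eq:laplace}
\widehat E(z)=\int\frac{d\mu(s)}{z+s}=\frac{1}{z\widehat m(z)}.
\end{equation}
By Bernstein's theorem, every completely monotone $g$ satisfies
\begin{equation}\label{eq:cm}
t^j|g^{(j)}(t)|\le C_j\,g(t/2).
\end{equation}
Since $E+\lambda E_0*E=E_0$ we have $E\le E_0$. Moreover $(1*m)(t)E(t)\le(m*E)(t)=1$ and $(1*m)(t)(1*E)(t)\le(1*m*E)(2t)=2t$. As $K(t)\le2K(t/2)$, we obtain the operator bounds
\begin{equation}\label{eq:Ebounds}
\begin{gathered}
\|E^{(j)}(t)\|\le C_jt^{-j}E_0(t/2),\qquad\|(K(t)+tA)E^{(j)}(t)\|\le C_jt^{-j},\\
\|(K(t)+tA)(1*E)(t)\|\le2t.
\end{gathered}
\end{equation}
For $u_0\in\cH$ and $f\in L^1(J;\cH)$, the mild solution is given in each mode by $u=u_0+E*(f-\lambda u_0)$. We assume throughout that $u\in C([0,T];\cH)$, which holds for example if $f$ is bounded.

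Let $0=t_0<t_1<\dots<t_N=T$ be any mesh, with $I_n=(t_{n-1},t_n)$ and $\tau_n=t_n-t_{n-1}$. For a piecewise polynomial $U$, the error $\eta=u-U$ and the integrated residual are related by
\[
\cR:=1*(f-AU)-k*(U-u_0)=m*\eta.
\]
The DG solution \cite{Mustapha2015} is defined step by step: $U|_{I_n}$ is the polynomial of degree at most $p$, with coefficients in the domain of $A$, such that
\begin{equation}\label{eq:dg}
\int_{I_n}q(t)\,\cR'(t)\,dt=0\quad\text{for all $q\in\PP_p$.}
\end{equation}

Our analysis splits $\eta$ into the contributions of the individual steps. Let $I=(a,b)$ have length $\tau$ and right half $I^+$. We consider functions $v$ on $I$, extended by zero to the left, for which
\[
\|v\|_*=\frac1\tau\int_I\|v(t)\|\,dt+\|v\|_{I^+}
\]
is finite. For smooth $g$ put
\[
B(v,g)=\int_Ig\,d(m*v)=\int_I(D^*g)\,v\,dt,
\]
where
\begin{equation}\label{eq:Dstar}
D^*g(t)=-\frac{d}{dt}\int_t^bm(x-t)g(x)\,dx=m(b-t)g(b)-\int_t^bm(x-t)g'(x)\,dx.
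\end{equation}
Let $\Pi v$ be the polynomial of degree at most $p$ with $B(v-\Pi v,q)=0$ for all $q\in\PP_p$ (see Lemma~\ref{lem:proj}), and let $\Lambda v=v-\Pi v$. On $I=I_n$ we write $\Pi_n$ and $\Lambda_n$. The \emph{continuation} $\bar v$ of $v$ equals $0$ for $t<a$, equals $v$ on $I$, and for $t>b$ is given by
\begin{equation}\label{eq:cont}
\bar v(t)=B\bigl(v,E(t-\cdot)\bigr)=\int_b^tE(t-x)h(x)\,dx,\qquad h(x)=-\int_Ik'(x-y)v(y)\,dy.
\end{equation}
To see that the two expressions agree, differentiate $\int_y^tE(t-x)m(x-y)\,dx=1$ with respect to $y$. The second expression shows that $m*\bar v$ is constant on $[b,\infty)$, so $\bar v$ solves the homogeneous equation there.

Define recursively
\begin{equation}\label{eq:split}
H_n=\sum_{j<n}\bar e_j\qquad\text{and}\qquad e_n=\eta-H_n\quad\text{on $I_n$.}
\end{equation}
Then $H_n=\eta$ on $(0,t_{n-1})$, and $m*H_n$ is constant afterwards. Hence $u-H_n$ is the exact solution started at $t_{n-1}$ from the computed history, and $e_n=(u-H_n)-U$ is the \emph{local error} in the classical sense. On $I_n$ we have $\cR-\cR(t_{n-1})=m*e_n$. Therefore \eqref{eq:dg} says that $\Pi_ne_n=0$, that is,
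\begin{equation}\label{eq:recursion}
U=\Pi_n(u-H_n)\quad\text{and}\quad e_n=\Lambda_n(u-H_n)\quad\text{on $I_n$.}
\end{equation}

We consider two indicators. With $\cR_n(r)=\cR(t_{n-1}+r)-\cR(t_{n-1})$, they are
\[
\rho_0(I_n)=\|e_n\|_{I_n},\qquad
\rho_2(I_n)=\max_{0\le j\le2}\ \sup_{0<r<\tau_n}r^j\bigl\|(K(r)+rA)^{-1}\cR_n^{(j)}(r)\bigr\|,
\]
where $\rho_2=\infty$ if the derivatives do not exist. The first is the local error itself. The second involves only $U$ and the data; its resolvent plays the role of the filter used in error estimators for stiff equations \cite[Section~IV.8]{HW}. For $\nu\in\{0,2\}$ let
\[
\|v\|_{I,\nu}=\max_{0\le j\le\nu}\ \sup_{t\in I}\,(t-a)^j\|v^{(j)}(t)\|,\qquad
d_\nu(M)=\inf\max_Q\|u-V\|_{Q,\nu}.
\]
The infimum is over all partitions of $J$ into at most $M$ intervals $Q$, and all $V$ that are polynomials of degree at most $p$ on each $Q$. Thus $d_0(M)$ is the error of best free-knot approximation in $L^\infty(J;\cH)$. Note that $\|v\|_{I,\nu}\le\|v\|_{Q,\nu}$ if $I\subset Q$. We measure the influence of the past on the $n$th step by
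\[
[H]_n=\|H-H(t_n)\|_{I_n,2}.
\]
Finally, the mesh factor is
\[
L(t)=\sum_{j:\,t_{j-1}<t}\min\Bigl\{1,\frac{\tau_j}{t-t_{j-1}}\Bigr\}^{p+1},\qquad L_*=\sup_{t\in J}L(t).
\]

\begin{lemma}\label{lem:L}
We have $L_*\le\min\{N,\,2+\log(T/\tau_{\min})\}$, where $\tau_{\min}=\min_n\tau_n$. If $p\ge1$ then $\|L\|_{L^2(J)}\le C\sqrt T$, and if in addition $\tau_1\le\dots\le\tau_N$ then $L_*\le3$.
\end{lemma}
{\em Proof.}
Let $t\in I_n$. Every term is at most $1$, and for $j\le n-2$ the $j$th term is at most $\int_{I_j}dx/(t-x)$. This gives the first bound. Let $p\ge1$. If the steps do not decrease, the $j$th term is at most $(n-j)^{-2}$ for $j<n$. For the $L^2$-bound we argue as in \cite{FS}. If $g\ge0$ has maximal function $\mathcal{M}g$, then the integral of $g$ against the $j$th term is at most $C\tau_j\inf_{I_j}\mathcal{M}g$. Hence $\int_JgL\le C\int_J\mathcal{M}g\le C\sqrt T\|g\|_{L^2(J)}$.
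$\quad\Box$

\medskip
The main result applies to every mesh on which the indicators are balanced, however that mesh was produced.

\begin{theorem}\label{thm:main}
Let $\nu\in\{0,2\}$, $\epsilon>0$ and $0<\theta\le1$, and suppose that
\begin{equation}\label{eq:balanced}
\max_{1\le n\le N}\rho_\nu(I_n)\le\epsilon\qquad\text{and}\qquad\frac1N\sum_{n=1}^N\rho_\nu(I_n)\ge\theta\epsilon.
\end{equation}
Then $\|u(t)-U(t)\|\le C\epsilon L(t)$ on every $I_n$, and
\[
\theta\epsilon\le C\,d_\nu(M)\quad\text{for $1\le M\le c\,\theta^2N$.}
\]
In particular, $\|u-U\|_J\le C\theta^{-1}L_*\,d_\nu(M)$ for these $M$.
\end{theorem}
{\em Proof.}
We use Lemmas~\ref{lem:proj}, \ref{lem:cont} and \ref{lem:indicator} and Theorem~\ref{thm:memory} below. For both indicators, Lemma~\ref{lem:indicator} gives $\|e_n\|_{I_n}\le C\epsilon$. Since $e_j=\Lambda_je_j$, the bound for $u-U$ follows from \eqref{eq:split} and Lemma~\ref{lem:cont}. This part uses only the first condition in \eqref{eq:balanced}.

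For the second bound we may assume $M\le N$ and $d_\nu(M)<\epsilon$. Take any $\delta\in(d_\nu(M),\epsilon)$ and a corresponding $V$. At most $M$ steps contain a breakpoint of $V$. On each of the others, \eqref{eq:recursion} and Lemmas~\ref{lem:indicator} and \ref{lem:proj} give
\[
\rho_\nu(I_n)\le C\|e_n\|_{I_n,\nu}\le C\bigl(\delta+[H_n]_n\bigr).
\]
Summing over $n$ and applying Theorem~\ref{thm:memory}, we get
\[
\theta N\epsilon\le M\epsilon+CN\delta+C\sum_{n=1}^N[H_n]_n\le C_1\bigl(N\delta+\sqrt{NM}\,\epsilon\bigr).
\]
If $M\le\theta^2N/(2C_1)^2$, it follows that $\theta\epsilon\le2C_1\delta$. Now let $\delta\to d_\nu(M)$.
$\quad\Box$

\section{Errors from a single time step}\label{sec:single}
In this section we fix $I=(a,b)$. Mapping $I$ onto $(0,1)$ replaces $k$ by $k(\tau\,\cdot)$, which again satisfies \eqref{eq:kernel}. All the estimates below are invariant under this change, so we take $\tau=1$ when convenient.

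\begin{lemma}\label{lem:proj}
The polynomial $\Pi v$ is well defined, and $\|\Pi v\|_I\le C\|v\|_*$. Consequently $\|\Lambda v\|_*\le C\|v\|_*$, and $\|\Lambda v\|_{I,\nu}\le C\|v-V\|_{I,\nu}$ for every $\cH$-valued polynomial $V$ of degree at most $p$.
\end{lemma}
{\em Proof.}
Let $I=(0,1)$ and let $q_0,\dots,q_p$ be an orthonormal basis of $\PP_p$ in $L^2(I)$. In the mode $\lambda$, the matrix of $B$ has an inverse of norm at most $C/(K(1)+\lambda)$, by Lemma~\ref{lem:matrix}. By \eqref{eq:Dstar} we can write $B(v,q_i)=x_i+Ay_i$ with $\|y_i\|\le C\|v\|_*$ and
\[
\|x_i\|\le C\int_0^1\bigl(k(1-t)+K(1)\bigr)\|v(t)\|\,dt\le CK(1)\|v\|_*,
\]
where we used $k(1/2)\le2K(1)$. Summing squares over the modes gives the first bound. The others follow from $\Lambda V=0$ and the equivalence of norms on polynomials.
$\quad\Box$

\begin{lemma}\label{lem:cont}
Let $e=\Lambda v$. For $r>0$ and $j=0,1,2$,
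\[
r^j\|\bar e^{(j)}(b+r)\|\le C\Bigl(\frac{\tau}{\tau+r}\Bigr)^{p+1}\|v\|_*.
\]
\end{lemma}
{\em Proof.}
Let $h$ be as in \eqref{eq:cont}, with $e$ in place of $v$. Splitting $I$ into its halves and using \eqref{eq:cm}, we find for $i\le2$ that
\[
\|h^{(i)}(b+r)\|\le\bigl(|k^{(i)}(r)|+\tau|k^{(i+1)}(r+\tau/2)|\bigr)\|e\|_*\le Cr^{-i}k(r/2)\|v\|_*.
\]
Apply $r^j\partial_r^j$ to $\bar e(b+r)=r\int_0^1E(r(1-x))h(b+rx)\,dx$. By \eqref{eq:Ebounds},
\[
r^j\|\bar e^{(j)}(b+r)\|\le C\|v\|_*\int_0^rE_0\Bigl(\frac{r-x}{2}\Bigr)k\Bigl(\frac x2\Bigr)\,dx=2C\|v\|_*.
\]
This settles the case $r\le\tau$.

For $r>\tau$, let $g$ be the function $y\mapsto E^{(j)}(b+r-y)$ minus its Taylor polynomial of degree $p$ at $y=b$. Since $B(e,\cdot)$ vanishes on polynomials, $\bar e^{(j)}(b+r)=B(e,g)$. As $g(b)=0$ and $K(\tau)\le K(r)$, formulas \eqref{eq:Dstar} and \eqref{eq:Ebounds} give
\[
\|D^*g\|_I\le K(\tau)\|g'\|_I+\|Ag\|_I\le C\tau^pr^{-j-p-1}.
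\]
It remains to multiply by $\int_I\|e\|\le C\tau\|v\|_*$.
$\quad\Box$

\medskip
In a single mode, \eqref{eq:cont} can be written in terms of memory variables:
\begin{equation}\label{eq:state}
\overline{\Lambda v}(b+r)=\int e^{-sr}z[v](s)\,d\mu(s),\qquad z[v](s)=B\bigl(\Lambda v,e^{-s(b-\cdot)}\bigr).
\end{equation}
We need two bounds for $z[v]$.

\begin{lemma}\label{lem:state}
In each mode,
\[
|z[v](s)|\le C\min(1,\tau s)\,\widehat m(s)\|v\|_*\qquad\text{and}\qquad
\int|z[v]|\,d\mu\le C\bigl(\|v\|_*+\Var_{I^+}v\bigr).
\]
\end{lemma}
{\em Proof.}
Let $\tau=1$ and $e=\Lambda v$. By \eqref{eq:Dstar},
\[
z[v](s)=\int_0^1e(b-r)\psi_s(r)\,dr,\qquad\psi_s=(m*e^{-s\,\cdot})'=m-s\,m*e^{-s\,\cdot}.
\]
We first show that
\begin{equation}\label{eq:psi}
\int_0^\infty|\psi_s|\,dr\le4\widehat m(s)\qquad\text{and}\qquad|\psi_s(r)|\le C\,\frac{\widehat m(1)}{1+s}\quad\text{for $\tfrac12\le r\le1$.}
\end{equation}
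By Bernstein's theorem it suffices to take $m(t)=e^{-\zeta t}$ with $\zeta\ge0$. Put $s_-=\min(s,\zeta)$, $s_+=\max(s,\zeta)$ and $F=m*e^{-s\,\cdot}$. Then $0\le F\le1/s_+$ and $F'$ changes sign at most once, which gives the first bound. The second follows from $F'(r)=e^{-s_+r}-s_-F(r)$ and $F(r)\le e^{-s_-r/2}\min(r,2/s_+)$.

For $s\ge1$ we have $\widehat m(1)\le s\widehat m(s)$, so \eqref{eq:psi} gives $|z[v](s)|\le C\widehat m(s)\|e\|_*$. For $s\le1$ we use $B(e,1)=0$ to replace $\psi_s$ by $\psi_s-m$, which is bounded on $(0,1)$ by $s\int_0^1m\le3s\,\widehat m(s)$. This proves the first assertion.

For the second, split $e$ into its parts on the two halves of $I$. By \eqref{eq:psi} and \eqref{eq:laplace}, the left part contributes at most $C\|e\|_*\widehat m(1)\widehat E(1)=C\|e\|_*$. The right part is a superposition of indicator functions $\chi_{(x,b)}$, with total weight at most $\|e\|_{I^+}+\Var_{I^+}e$. For each of these,
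\[
B\bigl(\chi_{(x,b)},e^{-s(b-\cdot)}\bigr)=\int_x^bm(t-x)e^{-s(b-t)}\,dt\ge0,
\]
and the $\mu$-integral of this expression is $(m*E)(b-x)=1$. Lemma~\ref{lem:proj} completes the proof.
$\quad\Box$

\medskip
The last lemma of this section compares the two indicators.

\begin{lemma}\label{lem:indicator}
We have $c\|e_n\|_{I_n}\le\rho_2(I_n)\le C\|e_n\|_{I_n,2}$.
\end{lemma}
{\em Proof.}
Translate $t_{n-1}$ to $0$, so that $\cR_n=k*e_n+A(1*e_n)$. Differentiating $(k*e_n)(r)=r\int_0^1k(r(1-x))e_n(rx)\,dx$ and using \eqref{eq:cm}, we get for $j\le2$
\[
r^j\|(k*e_n)^{(j)}(r)\|\le CK(r)\|e_n\|_{I_n,2},\qquad r^j\|(1*e_n)^{(j)}(r)\|\le Cr\|e_n\|_{I_n,2}.
\]
The upper bound follows because $(K(r)+rA)^{-1}$ and $A(K(r)+rA)^{-1}$ have norms at most $1/K(r)$ and $1/r$.

For the lower bound, $e_n=(E*\cR_n)'$. We split the convolution at $r/2$ and integrate by parts on $(r/2,r)$. With $E_1=1*E$, this gives
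\begin{align*}
e_n(r)={}&\int_0^{r/2}E'(r-x)\cR_n(x)\,dx+E(r/2)\cR_n(r/2)\\
&+E_1(r/2)\cR_n'(r/2)+\int_{r/2}^rE_1(r-x)\cR_n''(x)\,dx.
\end{align*}
In each term, insert $K(x)+xA$ and its inverse, where $x$ is the argument of $\cR_n^{(j)}$. By \eqref{eq:Ebounds} and the monotonicity of $K$ and $E_1$, each term is bounded by $C\rho_2(I_n)$.
$\quad\Box$

\section{Errors from the memory}\label{sec:memory}
Our goal in this section is to bound $\sum_n[H_n]_n$. We begin with one step, in one mode, in which only the past error is propagated. Let $I=(0,\tau)$. To $y\in L^1(\mu)$ we associate
\[
H(t)=\int e^{-st}y(s)\,d\mu(s)\qquad\text{and}\qquad(Sy)(s)=e^{-s\tau}y(s)-z[H](s).
\]
By \eqref{eq:recursion} and \eqref{eq:state}, if $u=0$ on $I$ and $y$ represents the past error before the step, then $Sy$ represents it after the step. Put
\[
w(s)=\frac{1}{\widehat m(s)}=s\widehat E(s),\qquad\beta(s)=\frac{\tau s}{1+\tau s},
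\]
and define the energy and the dissipation by
\[
\cE(y)=\int wy^2\,d\mu\qquad\text{and}\qquad\cD(y)=\int\beta wy^2\,d\mu.
\]

\begin{lemma}\label{lem:energy}
If $y\in L^1(\mu)$ and $\cE(y)<\infty$, then $\cE(Sy)\le\cE(y)-\cD(y)$.
\end{lemma}
{\em Proof.}
It suffices to treat the class $\mathcal{Y}$ of bounded functions with compact support in $(0,\infty)$. Indeed, when $y$ is approximated by its truncations, $H$ converges uniformly, so $Sy$ converges pointwise by Lemma~\ref{lem:state}, and Fatou's lemma applies.

For $y\in\mathcal{Y}$, the function $e=-\Lambda H$ is smooth on $[0,\tau]$. Put $Z=(m*e)'=e(0)m+m*e'$. Then $Z$ is orthogonal to $\PP_p$, and $|Z|$ is bounded by a multiple of $m$. By \eqref{eq:cm}, $(tZ)'$ is integrable, and $tZ\to0$ as $t\to0$. Let $Y(t,s)$ solve
\begin{equation}\label{eq:Y}
\partial_tY+sY=Z(t),\qquad Y(0,s)=y(s).
\end{equation}
Then $Y(\tau,\cdot)=Sy$, and
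\[
P(t):=\int Y(t,s)\,d\mu(s)=H+E*Z=H+e=\Pi H
\]
belongs to $\PP_p$. Moreover $\int|Y|\,d\mu\le\int|y|\,d\mu+E*|Z|$ is bounded in $t$, which justifies the uses of Fubini's theorem below. We write $|y|_i^2=\int s^iy^2\,d\mu$ for $i=0,1$, and $G=\int_0^\tau|Y(t,\cdot)|_1^2\,dt$.

Let $\tilde y\in\mathcal{Y}$. Multiply \eqref{eq:Y} by $Y-\tilde y$ and integrate in $t$ and $s$. The right-hand side vanishes because $P-\int\tilde y\,d\mu\in\PP_p$. Thus
\begin{equation}\label{eq:evi}
|Sy-\tilde y|_0^2+2\int_0^\tau\!\!\int sY(Y-\tilde y)\,d\mu\,dt=|y-\tilde y|_0^2.
\end{equation}
Next, multiplying \eqref{eq:Y} by $t\,\partial_tY$ and integrating in $t$ gives, for each $s$,
\[
\frac s2\Bigl(\tau Y(\tau,s)^2-\int_0^\tau Y^2\,dt\Bigr)\le\int_0^\tau tZ\,\partial_tY\,dt=\tau Z(\tau)Y(\tau,s)-\int_0^\tau(tZ)'\,Y\,dt.
\]
The $\mu$-integral of the last expression is $\int_0^\tau Z\,tP'\,dt=0$, because $tP'\in\PP_p$. Hence
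\begin{equation}\label{eq:smooth}
\tau|Sy|_1^2\le G.
\end{equation}

Since $2Y(Y-\tilde y)\ge Y^2-\tilde y^2$, identity \eqref{eq:evi} implies $G\le|y-\tilde y|_0^2+\tau|\tilde y|_1^2$. For $\tilde y=y/(1+\tau s)$ this reads $G\le\int\beta y^2\,d\mu$. With \eqref{eq:smooth}, we have proved the case $i=1$ of
\begin{equation}\label{eq:two}
|Sy|_i^2\le\int\frac{s^iy^2}{1+\tau s}\,d\mu,\qquad i=0,1.
\end{equation}

For $i=0$ we use duality. By \eqref{eq:evi} with $\tilde y=0$ and \eqref{eq:smooth},
\begin{equation}\label{eq:left}
\int(1+\tau s)(Sy)^2\,d\mu\le|y|_0^2.
\end{equation}
Let $\tilde Y$, $\tilde Z$ and $\tilde P$ correspond to $\tilde y\in\mathcal{Y}$. Then
\[
\partial_t\bigl(Y(t,s)\tilde Y(\tau-t,s)\bigr)=Z(t)\tilde Y(\tau-t,s)-Y(t,s)\tilde Z(\tau-t).
\]
The integral of the right-hand side in $s$ and $t$ is zero, because $Z$ and $\tilde Z$ are orthogonal to $\PP_p$. Therefore $\int(Sy)\tilde y\,d\mu=\int y(S\tilde y)\,d\mu$. By the Cauchy--Schwarz inequality and \eqref{eq:left} applied to $\tilde y$, this is at most $\bigl(\int y^2(1+\tau s)^{-1}d\mu\bigr)^{1/2}|\tilde y|_0$. As $\mathcal{Y}$ is dense in $L^2(\mu)$, we obtain \eqref{eq:two} for $i=0$.

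It remains to interpolate. For $\zeta>0$ write $y=y_0+y_1$, with $y_0=sy/(s+\zeta)$ and $y_1=\zeta y/(s+\zeta)$. All real numbers satisfy $\frac{s}{s+\zeta}(x_0+x_1)^2\le x_0^2+\frac s\zeta x_1^2$, with equality for $x_i=y_i(s)$. Hence, by \eqref{eq:two},
\[
\int\frac{s}{s+\zeta}(Sy)^2\,d\mu\le|Sy_0|_0^2+\frac1\zeta|Sy_1|_1^2\le\int\frac{s}{s+\zeta}\,\frac{y^2}{1+\tau s}\,d\mu.
\]
Integrate with respect to $d\mu(\zeta)$ and recall that $w(s)=\int s(s+\zeta)^{-1}d\mu(\zeta)$.
$\quad\Box$

\medskip
The interaction between steps $j<n$ is measured by
\[
\phi_{jn}=\frac{\tau_j}{\tau_j+d}\,\frac{\tau_n}{\tau_n+d},\quad\text{where $d=t_{n-1}-t_j$,}\qquad\Phi_n=\sum_{j<n}\phi_{jn}.
\]
Note that $\Phi_n\ge1$ for $n\ge2$. A single $\Phi_n$ can be large, but their mean cannot.

\begin{lemma}\label{lem:phi}
On every mesh, $\sum_n\Phi_n\le4N$. Moreover, $[\overline{\Lambda_jv}]_n\le C\phi_{jn}\|v\|_*$ for $j<n$ and every $v$ on $I_j$.
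\end{lemma}
{\em Proof.}
If $\tau_j\ge\tau_n$ then
\[
\phi_{jn}\le\frac{2\tau_j\tau_n}{(d+\tau_n)(d+\tau_n+\tau_j)}=2\tau_n\int_{I_j}\frac{dx}{(t_n-x)^2},
\]
so for fixed $n$ these terms sum to at most $2$. By symmetry, for fixed $j$ the terms with $\tau_n>\tau_j$ sum to at most $2$. The second assertion follows from Lemma~\ref{lem:cont}. For $t\in I_n$ we have $(t-t_{n-1})/(t-t_j)\le\tau_n/(\tau_n+d)$, which handles the derivatives. The oscillation of $\overline{\Lambda_jv}$ on $I_n$ is bounded both by twice its supremum and by $\tau_n$ times the supremum of its derivative.
$\quad\Box$

\medskip
We call a finite family $(v_i)$ of scalar functions on $I$ \emph{admissible} if
\[
\Bigl\|\sum_i|v_i|\Bigr\|_*\le1\qquad\text{and}\qquad\Var_{I^+}v_i\le1\quad\text{for each $i$.}
\]
The union of two admissible families is admissible after division by $2$. If a linear functional $\cL$ satisfies $|\cL v|\le C_0\|v\|_*$, then testing it with $\sum_i\pm v_i$ shows that
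\begin{equation}\label{eq:signs}
\sum_i|\cL v_i|\le C_0.
\end{equation}
For a scalar $F\in C^1(a,b]$ put
\[
\langle F\rangle=\frac1\tau\int_I(t-a)|F'(t)|\,dt.
\]
Then $\|F-F(b)\|_*+\Var_{I^+}F\le5\langle F\rangle$. So, up to a constant function, $F$ equals $5\langle F\rangle$ times a single admissible function.

\begin{lemma}\label{lem:square}
In one mode, let $g_n=\Lambda_n(v_n-F_n)$ and $F_n=\sum_{j<n}\bar g_j$ for $1\le n\le N$. Suppose that $v_n=\sum_ix_{ni}v_{ni}$, where $(v_{ni})_i$ is admissible on $I_n$. Then
\[
\sum_{n=2}^N\frac{[F_n]_n^2}{\Phi_n}\le C\sum_{n,i}x_{ni}^2.
\]
\end{lemma}
{\em Proof.}
First consider one interval, and put $\cD^*(z)=\int\beta^{-1}wz^2\,d\mu$. Then $\cD\le\cE\le\cD^*$. For an admissible family, Lemma~\ref{lem:state} and \eqref{eq:signs} give
\begin{equation}\label{eq:atoms}
\sum_i|z[v_i]|\le C\beta/w\qquad\text{and}\qquad\int|z[v_i]|\,d\mu\le C.
\end{equation}
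Since $\bigl(\sum_ix_iz[v_i]\bigr)^2\le\bigl(\sum_i|z[v_i]|\bigr)\bigl(\sum_ix_i^2|z[v_i]|\bigr)$, it follows that
\begin{equation}\label{eq:source}
\cD^*\Bigl(z\Bigl[\sum_ix_iv_i\Bigr]\Bigr)\le C\sum_ix_i^2.
\end{equation}
Let $H$ be associated with $y$ as above. We have $\langle e^{-s\,\cdot}\rangle\le4\tau s/(1+\tau s)^2$. Also $s\widehat m(s)\le(1+\tau s)/\widehat E(1/\tau)$, because $s\widehat m(s)$ increases and $\widehat m$ decreases. By the Cauchy--Schwarz inequality and \eqref{eq:laplace},
\begin{equation}\label{eq:weak}
\langle H\rangle^2\le16\,\cD(y)\int\frac{\tau s\,\widehat m(s)}{(1+\tau s)^3}\,d\mu\le\frac{16\,\cD(y)}{\widehat E(1/\tau)}\int\frac{\tau\,d\mu}{1+\tau s}=16\,\cD(y).
\end{equation}
Since $\Lambda$ annihilates constants, \eqref{eq:source} gives $\cD^*(z[H])\le C\langle H\rangle^2\le C\cD(y)$. Hence $\cD(Sy)\le C\cD(y)$.

Now let $S_n$, $\cD_n$ and $\cD_n^*$ refer to $I_n$. By \eqref{eq:state},
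\[
F_n(t)=\int e^{-s(t-t_{n-1})}y^{n-1}(s)\,d\mu(s),\quad\text{where $y^0=0$ and $y^n=S_ny^{n-1}+z[v_n]$.}
\]
By induction, $y^n\in L^1(\mu)$ and $\cE(y^n)<\infty$. Lemma~\ref{lem:energy}, \eqref{eq:source} and Young's inequality give
\begin{align*}
\cE(y^n)&\le\cE(S_ny^{n-1})+2\,\cD_n(S_ny^{n-1})^{1/2}\,\cD_n^*(z[v_n])^{1/2}+\cD_n^*(z[v_n])\\
&\le\cE(y^{n-1})-\tfrac12\cD_n(y^{n-1})+C\sum_ix_{ni}^2.
\end{align*}
Summing over $n$ and using \eqref{eq:weak}, we obtain $\sum_n\langle F_n\rangle^2\le C\sum_{n,i}x_{ni}^2$. We may therefore absorb $F_n-F_n(t_n)$ into the $n$th family and write
\[
g_n=\sum_i\tilde x_{ni}\Lambda_n\tilde v_{ni},\quad\text{with $(\tilde v_{ni})_i$ admissible and}\quad\sum_{n,i}\tilde x_{ni}^2\le C\sum_{n,i}x_{ni}^2.
\]

Fix $t\in I_n$, and let $\cL F$ be one of $F(t)-F(t_n)$, $(t-t_{n-1})F'(t)$ and $(t-t_{n-1})^2F''(t)$. For $j<n$ put $c_{ji}=|\cL\,\overline{\Lambda_j\tilde v_{ji}}|$. Lemma~\ref{lem:phi} and \eqref{eq:signs} give $\sum_ic_{ji}\le C\phi_{jn}$. On the other hand, \eqref{eq:state} gives $c_{ji}\le Ca_{jin}$, where
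\[
a_{jin}=\int\bigl(e^{-s(t_{n-1}-t_j)}-e^{-s(t_n-t_j)}\bigr)\,|z[\tilde v_{ji}]|\,d\mu.
\]
By the Cauchy--Schwarz inequality, $|\cL F_n|^2\le C\Phi_n\sum_{j<n}\sum_i\tilde x_{ji}^2a_{jin}$. This bound does not depend on $t$ or $\cL$, so it holds for $[F_n]_n^2$. Finally, the sum of $a_{jin}$ over $n>j$ telescopes, and is at most $C$ by \eqref{eq:atoms}.
$\quad\Box$

\medskip
We can now return to $\cH$ and supply the estimate used in the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:memory}
Suppose that $\|e_n\|_{I_n}\le\epsilon$ for all $n$. Let $V$ be a piecewise polynomial of degree at most $p$, with at most $M$ pieces, such that $\|u-V\|_J\le\delta\le\epsilon$. Then
\[
\sum_{n=1}^N[H_n]_n\le C\bigl(N\delta+\sqrt{NM}\,\epsilon\bigr).
\]
\end{theorem}
{\em Proof.}
Put $\xi=u-V$ and
\[
G_n=\sum_{j<n}\overline{\Lambda_j\xi},\qquad g_n=e_n-\Lambda_n\xi,\qquad F_n=\sum_{j<n}\bar g_j.
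\]
Then $H_n=G_n+F_n$, and \eqref{eq:recursion} gives $g_n=\Lambda_n(V-G_n-F_n)$. By Lemma~\ref{lem:phi},
\begin{equation}\label{eq:G}
\sum_n[G_n]_n\le C\delta\sum_n\Phi_n\le CN\delta.
\end{equation}
To estimate $F_n$, we shall express $G_n$ and $V$, modulo polynomials, in terms of admissible functions.

For $t\in I_n$, Lemma~\ref{lem:cont} gives
\begin{equation}\label{eq:Gprime}
\|G_n'(t)\|\le C\delta\sum_{j<n}\Bigl(\frac1{t-t_j}-\frac1{t-t_{j-1}}\Bigr)\le\frac{C\delta}{t-t_{n-1}}.
\end{equation}
By Minkowski's inequality, the sum of $\langle G_n\rangle^2$ over the modes is at most $C\delta^2$. Thus in each mode $G_n-G_n(t_n)$ is a multiple of one admissible function, and the squares of these multiples sum to at most $C\delta^2$.

If $I_n$ contains no breakpoint of $V$, then $\Lambda_nV=0$. Suppose that it contains $M_n\ge1$ breakpoints. Then $\Lambda_nV=\Lambda_nW$, where
\[
W=V-U-H_n(t_n)=e_n-\xi+H_n-H_n(t_n).
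\]
As in \eqref{eq:Gprime}, $\|H_n'(t)\|\le C\epsilon/(t-t_{n-1})$. Therefore
\[
\|W(t)\|\le C\epsilon\,\ell(t)\quad\text{on $I_n$,}\qquad\ell(t)=1+\log\frac{\tau_n}{t-t_{n-1}}.
\]
Let $Q=(a_Q,b_Q)$ be one of the $M_n+1$ subintervals of $I_n$ on which $W$ is a polynomial. On the right half of $Q$ we have $\ell\le2\ell(b_Q)$, and a polynomial is controlled by its values there. Hence
\[
W=\sum_Q\sum_{i=0}^px_{Qi}v_{Qi},\qquad v_{Qi}(t)=\ell(b_Q)\Bigl(\frac{t-a_Q}{b_Q-a_Q}\Bigr)^i\chi_Q(t),\qquad\|x_{Qi}\|\le C\epsilon.
\]
Here $\sum_{Q,i}|v_{Qi}|\le(p+1)\ell$ and $\|\ell\|_*\le4$. Also $\ell(b_Q)\le2$ whenever $Q$ meets $I_n^+$. So the family $(v_{Qi})$ is admissible after division by a constant, and $\sum_{Q,i}\|x_{Qi}\|^2\le CM_n\epsilon^2$.

We apply Lemma~\ref{lem:square} in each mode and sum over the modes. The weights $\Phi_n$ are the same for all modes, and $[F_n]_n^2$ is at most the sum of the corresponding scalar quantities. Since $\sum_nM_n\le M$, we obtain
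\[
\sum_{n=2}^N\frac{[F_n]_n^2}{\Phi_n}\le C\bigl(N\delta^2+M\epsilon^2\bigr).
\]
By the Cauchy--Schwarz inequality and Lemma~\ref{lem:phi}, $\sum_n[F_n]_n\le C(N\delta+\sqrt{NM}\,\epsilon)$. Together with \eqref{eq:G}, this proves the theorem.
$\quad\Box$

\section{Step-size control and a fully discrete scheme}\label{sec:control}
Given $\epsilon>0$ and $\nu\in\{0,2\}$, consider the following rule. Suppose that $U$ is known on $(0,t_{n-1})$. If the trial step $(t_{n-1},T)$ has indicator at most $\epsilon$, accept it and stop. Otherwise accept any $t_n<T$ for which
\begin{equation}\label{eq:rule}
\tfrac12\epsilon\le\rho_\nu(I_n)\le\epsilon.
\end{equation}
Accepted steps are never revisited. When $\nu=2$, we assume that $u\in C^2((0,T];\cH)$ and that $t\|u'(t)\|+t^2\|u''(t)\|\to0$ as $t\to0$. For both values of $\nu$, the number
\[
M_\nu(\delta)=\min\{M\ge1:d_\nu(M)\le\delta\}
\]
is then finite for every $\delta>0$.

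\begin{corollary}\label{cor:rule}
A step satisfying \eqref{eq:rule} always exists when one is required. The rule reaches $T$, and
\[
N\le CM_\nu(c\epsilon)\qquad\text{and}\qquad\|u(t)-U(t)\|\le C\epsilon L(t).
\]
\end{corollary}
{\em Proof.}
Fix $a=t_{n-1}$ and regard the indicator as a function of $\tau=\tau_n$. The function $u-H_n$ does not depend on $\tau$. It is bounded on $(a,T]$, and continuous or $C^2$ there according as $\nu=0$ or $2$. The polynomial $\Pi_n(u-H_n)$ depends continuously on $\tau>0$. So does the indicator, by its definition and Lemma~\ref{lem:indicator}.

As $\tau\to0$ we have $\|u-u(a)\|_{I_n,\nu}\to0$, and we claim that $[H_n]_n\to0$. The terms $\bar e_j$ with $j<n-1$ are smooth near $a$. By Lemma~\ref{lem:phi}, we may replace $e_{n-1}=\Lambda_{n-1}e_{n-1}$ by $\Lambda_{n-1}v$, where $v$ approximates $e_{n-1}$ in $\|\cdot\|_*$, is smooth, and has finitely many modes. In each of these modes
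\[
[\overline{\Lambda_{n-1}v}]_n\le C\int(1-e^{-s\tau})|z[v]|\,d\mu\to0,
\]
by Lemma~\ref{lem:state}. This proves the claim. By Lemmas~\ref{lem:proj} and \ref{lem:indicator} the indicator tends to $0$, so \eqref{eq:rule} can be met, for example by bisection in $\tau$.

If the first $n$ steps satisfy \eqref{eq:rule}, apply Theorem~\ref{thm:main} on $(0,t_n)$ with $\theta=\frac12$. Restriction to $(0,t_n)$ does not increase $d_\nu(M)$, so $n\le CM_\nu(c\epsilon)$. This bounds $N-1$. The error bound needs only the upper inequality in \eqref{eq:rule}.
$\quad\Box$

\medskip
The benchmark for the computable indicator differs from $d_0$ only by a term of arbitrarily high order. Indeed, let $d_2^{[p']}$ denote $d_2$ for a degree $p'>p$. Overlaying two partitions and using an inverse inequality for polynomials, we get
\[
d_2(2M)\le C_{p'}\bigl(d_0(M)+d_2^{[p']}(M)\bigr).
\]
Under the standard regularity assumption we obtain the following rates.

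\begin{corollary}\label{cor:rate}
Let $p\ge1$, and suppose that $\|u^{(j)}(t)\|\le C_ut^{\sigma-j}$ for $1\le j\le p+1$ and some $\sigma\in(0,p+1]$. For $\epsilon\le1$, the rule \eqref{eq:rule} with $\nu=2$ gives
\[
\|u-U\|_{L^2(J;\cH)}\le CN^{-(p+1)}\qquad\text{and}\qquad\|u-U\|_J\le CL_*N^{-(p+1)},
\]
where $C$ depends only on $p$, $\sigma$, $T$ and $C_u$.
\end{corollary}
{\em Proof.}
Take the breakpoints $T(i/M)^\gamma$ with $\gamma=(p+1)/\sigma$. Let $V=u_0$ on the first interval, and let $V$ be the Taylor polynomial at the left end point on each of the others. This shows that $d_2(M)\le CM^{-(p+1)}$. Corollary~\ref{cor:rule} then gives $\epsilon\le CN^{-(p+1)}$, and Lemma~\ref{lem:L} completes the proof.
$\quad\Box$

\medskip
For $p=1$ and the Caputo kernel, the first bound has the order and the norm of \cite[Theorem~2.1]{MMD}. That theorem concerns a cheaper scheme, but requires three derivatives, $\sigma>\alpha/2$ and a grading chosen from $\sigma$, and its bound contains the factor $\alpha^{-2}$.

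Since the constants do not depend on $A$, the results pass directly to a spatial discretization. Let $V_h\subset H_0^1(\Omega)$ be a finite element space and let $u_h$ be the spatially semidiscrete Galerkin solution of \eqref{eq:model}. Let $U_h$ be the DG solution for $\cH=V_h$, with the discrete elliptic operator as $A$.

\begin{corollary}
If \eqref{eq:balanced} holds for $U_h$ with $\nu=0$, then for $1\le M\le c\,\theta^2N$,
\[
\|u-U_h\|_J\le C\theta^{-1}L_*\bigl(d_0(M)+\|u-u_h\|_J\bigr).
\]
No relation between the time steps and $h$ is required.
\end{corollary}
{\em Proof.}
If $V$ approximates $u$, then its $L^2(\Omega)$-projection onto $V_h$ approximates $u_h$ with error at most $\|u-V\|_J+\|u-u_h\|_J$. Apply Theorem~\ref{thm:main} to $u_h$ and use the triangle inequality.
$\quad\Box$

\section{An example}\label{sec:example}
We show that the factor $L_*$ in Theorem~\ref{thm:main} cannot be replaced by $o(L_*)$. Fix $\alpha\in(0,1)$, take $k=\omega_{1-\alpha}$, and work in one mode $\lambda$. Let $\Pi^0$ be the projection on $(0,1)$ with $\lambda$ replaced by $0$. It maps $C_c^\infty(0,1)$ onto $\PP_p$, since otherwise $D^*q$ would vanish for some nonzero $q\in\PP_p$, contrary to Lemma~\ref{lem:matrix}. Choose $\psi\in C_c^\infty(0,1)$ with $\Pi^0\psi=1$.

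Fix $N$, let $\tau_n=\varrho^n$ with $0<\varrho<1$, and choose $f$ so that
\[
u(t)=\psi\bigl((t-t_{n-1})/\tau_n\bigr)\quad\text{on $I_n$, for $1\le n\le N$.}
\]
We claim that, as $\varrho\to0$,
\begin{equation}\label{eq:claim}
\|H_n-\eta(t_{n-1}-)\|_{I_n}\to0\qquad\text{and}\qquad\|e_n-(u-1)\|_{I_n}\to0,
\end{equation}
where $\eta(0-)=0$. Rescaling $I_n$ to unit length replaces $\lambda$ by $\lambda\tau_n^\alpha\to0$, so $\Pi_nu\to1$. Hence the first limit implies the second, by \eqref{eq:recursion}.

We prove the first limit by induction, starting from $H_1=0$. By Lemma~\ref{lem:cont}, the terms $\bar e_j$ with $j\le n-2$ vary by $O(\varrho)$ on $[t_{n-1},t_n]$. By the same lemma and the induction hypothesis, we may replace $e_{n-1}$ by $v=\Lambda_{n-1}u$. After rescaling $I_{n-1}$ to $(0,1)$,
\[
\bar v(1+r)-v(1)=\int_0^1\bigl(E(1+r-x)-E(1-x)\bigr)(m*v)'(x)\,dx.
\]
Here $|(m*v)'(x)|$ is bounded by a fixed multiple of $x^{-\alpha}$, and by \eqref{eq:Ebounds} we have $|E(y+r)-E(y)|\le C\min(y^{\alpha-1},ry^{\alpha-2})$. The integral is therefore $O(\varrho^\alpha)$ for $r\le\varrho$, and \eqref{eq:claim} follows.

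Thus all the local errors tend to $\max|\psi-1|\ge1$, and for small $\varrho$ the mesh satisfies \eqref{eq:rule} with $\nu=0$ and $\epsilon=\frac32\max|\psi-1|$. However, $\eta(t_n-)-\eta(t_{n-1}-)\to-1$, so $\|u-U\|_J\ge N-o(1)$. Since $L_*\le N$ and $d_0(M)\le\max|\psi|$ for every $M$, the error is at least a fixed multiple of $L_*d_0(M)$. As $N$ was arbitrary, the factor is sharp on the class of meshes \eqref{eq:balanced}.

\section{Appendix: A kernel-robust matrix estimate}
The following lemma was used in the proof of Lemma~\ref{lem:proj}.

\begin{lemma}\label{lem:matrix}
Let $m\not\equiv0$ be completely monotone and integrable on $(0,1)$. In a fixed basis of $\PP_p$, let $D$ be the matrix of the bilinear form $(v,q)\mapsto\int_0^1q\,(m*v)'\,dt$. Then $D$ is invertible and $\|D^{-1}\|\le C/\int_0^1m$.
\end{lemma}
{\em Proof.}
We may assume that $\int_0^1m=1$. By Bernstein's theorem, $D=\int D_\zeta\,d\pi(\zeta)$ for a probability measure $\pi$ on $[0,\infty)$, where $D_\zeta$ belongs to the kernel $e^{-\zeta t}/\int_0^1e^{-\zeta x}\,dx$. For $q\ne0$ and $y=e^{-\zeta\,\cdot}*q$,
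\[
\int_0^1qy'\,dt=\int_0^1(y')^2\,dt+\frac\zeta2y(1)^2>0,
\]
so $D_\zeta$ has a positive-definite symmetric part. Integration by parts shows that, as $\zeta\to\infty$, $D_\zeta$ tends to the matrix $D_\infty$ of the form $v(0)q(0)+\int_0^1v'q\,dt$. For $q=v$ this form equals $\frac12(v(0)^2+v(1)^2)\ge0$. If it vanishes for all $q\in\PP_p$, then $v(0)=0$ and $v'=0$. So $D_\infty$ is invertible.

The matrices $\int D_\zeta\,d\pi$, with $\pi$ a probability measure on $[0,\infty]$, form a compact set. Each of them either equals $D_\infty$ or has a positive-definite symmetric part. Hence all are invertible, and their inverses are uniformly bounded.
$\quad\Box$

\end{document}
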